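\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}\def\e{\mathrm{e}}\def\p{\partial}\def\dif{\mathrm{d}}\def\tr{\mathrm{tr}}
\def\<{\langle}\def\>{\rangle}\def\1{\mathbf{1}}
\def\mR{\mathbb R}\def\mE{\mathbb E}\def\mP{\mathbb P}\def\mI{\mathbb I}\def\mZ{\mathbb Z}\def\mH{\mathbb H}
\def\sL{\mathscr L}\def\sM{\mathscr M}\def\sF{\mathscr F}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bS{\mathbf S}\def\bw{\mathbf w}
\def\fa{\mathsf a}\def\fs{\mathsf s}\def\fq{\mathsf q}\def\fb{\mathsf b}\def\fL{\mathsf L}\def\fM{\mathsf M}
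\allowdisplaybreaks

\begin{document}

\title{Sharp pathwise Schauder estimates for stochastic kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schauder estimates for stochastic kinetic equations with random H\"older coefficients and gradient noise. First, we extend the Besov estimates of Zhang and Zhang to independent integrability exponents $r$ in space and $p$ in probability. The exact range is $2\leq r\leq\infty$, $2\leq p<\infty$, which includes the H\"older case. Next, if the noise coefficients have half a logarithm more than $\bC^{1+\beta}$ regularity, we show that the classical $\bC^{2+\beta}$ estimate holds almost surely. Its random constant has all moments and depends neither on the initial value nor on the forcing term. The half logarithm cannot be reduced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

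Fix a stochastic basis $(\Omega,\sF,\mP;(\sF_t)_{t\geq0})$ that satisfies the usual conditions and carries independent real Brownian motions $W^1,W^2,\dots$. The first $d$ coordinates of $z\in\mR^N$ form the velocity $v$. For predictable random fields
$$
(a,b,c,\sigma,\nu):\mR_+\times\Omega\times\mR^N\to(\mR^d\otimes\mR^d,\mR^d,\mR,\mR^d\otimes\ell^2,\ell^2),
$$
with $a$ symmetric, put
$$
\sL u:=\tr(a\nabla_v^2u)+b\cdot\nabla_vu+cu,\qquad \sM^ku:=\sigma^k\cdot\nabla_vu+\nu^ku.
$$
We study the stochastic kinetic equation (SKE)
\begin{align}\label{eq1}
\dif u=[\sL u+Bz\cdot\nabla u+f]\dif t+[\sM^ku+g^k]\dif W^k_t,\qquad u(0)=u_0,
\end{align}
and its counterpart with the formal adjoints,
\begin{align}\label{eq2}
\dif u=[\sL^*u+Bz\cdot\nabla u+f]\dif t+[(\sM^k)^*u+g^k]\dif W^k_t,\qquad u(0)=u_0.
\end{align}
Here $B$ is a constant matrix for which $\Delta_v+Bz\cdot\nabla-\p_t$ is hypoelliptic. The main example is $z=(v,x)\in\mR^{2d}$ with $Bz\cdot\nabla=\pm v\cdot\nabla_x$. Then \eqref{eq2} contains the Zakai equation of a partially observed Langevin process. The choice $N=d$, $B=0$ gives nondegenerate parabolic SPDEs.

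\smallskip

Without noise, Schauder theory gains two derivatives in the anisotropic H\"older scale $\bC^s_\theta$; see \cite{Lu,HWZ,BB,DY}. For nondegenerate SPDEs, Mikulevicius \cite{Mi} and Du and Liu \cite{DL} obtained this gain for $L^p(\Omega)$-valued H\"older norms. The second paper allows random leading coefficients and gradient noise; see \cite{Du} for domains. For SKEs, X.~Zhang and X.~Zhang \cite[Theorems 5.2 and 5.5]{ZZ} proved the gain in localized Besov spaces $\widetilde\bB^s_{p;\theta}(L^p(\Omega))$, with $s=2+\beta$ for \eqref{eq1}, $s=\beta$ for \eqref{eq2}, and $\beta\in(0,1)$. Their proof removes the gradient noise by a random translation, so it uses one finite exponent $p$ for both $z$ and $\omega$. Passing to H\"older norms then costs $4d/p$ derivatives. They point out that the method of \cite{DL} does not seem to carry over.

Bounds on the H\"older norm of a sample path are harder. One can compose the solution with a stochastic flow, as Pascucci and Pesce \cite{PP} do, but this requires at least three derivatives of $\sigma$. Lin, Popat and Wu \cite{LPW} obtain pathwise Besov bounds for kinetic equations with a rough flux that does not depend on $z$. The closest result is the recent one of Tang and Ye \cite{TY}. For nondegenerate equations on the torus, with finitely many Brownian motions, $g=0$, $\beta\in(0,1)$ and $p\geq1$, they bound $\mE\sup_t\|u(t)\|^p_{C^{2+\beta}}$ by the corresponding moment of the data. They assume that $\sigma$ and $\nu$ have half a logarithm more than $C^{1+\beta}$ regularity.

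\smallskip

Our aim is to prove the Schauder estimate for SKEs in three forms, each for all $\beta>0$.
\begin{enumerate}[(a)]
\item The estimates of \cite{ZZ} hold in $\widetilde\bB^s_{r;\theta}(L^p(\Omega))$ for all $r\in[2,\infty]$ and $p\in[2,\infty)$, under the same assumptions on the coefficients (Theorem \ref{ThA}). The case $r=\infty$ is the kinetic version of the spatial estimate of Du and Liu.
\item With half a logarithm more on $\sigma,\nu,g$, the suprema in $t$ and $z$ can be taken inside the expectation, for every $p>0$ (Theorem \ref{ThB}). This extends \cite{TY} to the degenerate equations \eqref{eq1} and \eqref{eq2} on the whole space.
\item For \eqref{eq1} with $g=0$, no expectation is needed. There is one random variable $\cK$, with finite moments of all orders, such that for all $u_0$ and $f$,
\begin{align}\label{intro}
\sup_{t\leq T}\|u(t)\|_{\bC^{2+\beta}_{\kappa'}}\leq\cK\Big(\|u_0\|_{\bC^{2+\beta}_\kappa}+\sup_{t\leq T}\|f(t)\|_{\bC^\beta_\kappa}\Big)\quad\text{a.s.}
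\end{align}
(Theorem \ref{ThC}). Here $\kappa<\kappa'$ are arbitrary orders of polynomial growth.
\end{enumerate}
To our knowledge, at this regularity of $\sigma$ the estimate \eqref{intro} is new also for $B=0$. We show that the range in (a) is exact and that the half logarithm in (b) and (c) cannot be reduced. The example for $\sigma$ is periodic, so it applies to the assumption of \cite{TY} as well.

\smallskip

Let us explain the method. To estimate one dyadic block at one point, we freeze the coefficients along the characteristic through that point and rescale. A freezing scale that shrinks with the frequency is also used in \cite{TY}. We remove the gradient noise by Krylov's translation \cite{Kr99}. The remaining Gaussian kernel is not adapted, but it is absolutely continuous in time, so the stochastic convolution can be defined by integration by parts. At the scale of the block the translation has size one, and a weight that moves with it decouples $r$ from $p$. For (b) we estimate the $j$-th block in a moment of order $j$. This produces a factor $\sqrt j$, as in the maximal inequality of \cite{CW}.

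Martingale inequalities alone do not give (c), because their exceptional sets depend on the data. On a small cylinder we split the data into a polynomial, a smooth part and a small rough part. The first two are controlled by countably many fixed solutions, and the third by the comparison principle. This adapts Caffarelli's approximation method \cite{Ca}. Solutions that start from polynomials play the role of the corrected polynomials of homogenization \cite{AL}.

\smallskip

Section 2 contains the function spaces and the scaling of the transport. Section 3 treats model equations. Section 4 proves (a), Section 5 proves (b) and (c), and Section 6 gives the counterexamples.

We fix $T>0$ and write $\<z\>:=1+|z|$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$. Norms of vectors, matrices and elements of $\ell^2$ are Euclidean, and the noise index $k$ is summed. The constants $C$, $M$ and those in $\lesssim$ may change from line to line. They depend only on $T$, the dimensions, the exponents and the constants in the assumptions, and never on the stochastic basis. Suprema in time of $f$ and $g$ are essential suprema.

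\section{Preliminaries}

\subsection{Weighted anisotropic Besov spaces}
Write $z=(z_1,\dots,z_n)\in\mR^{d_1}\times\dots\times\mR^{d_n}$ with $z_1=v$, and let $\iota:\mR^d\to\mR^N$ be the inclusion of the first factor. We assume that the blocks of $B$ satisfy
\begin{align}\label{B}
B_{il}=0\ \ (l<i-1),\qquad B_{i,i-1}B_{i,i-1}^*\geq c_0\mI\ \ (2\leq i\leq n),\qquad |B|\leq c_1
\end{align}
for some $c_0,c_1>0$. Every hypoelliptic case has this form in suitable coordinates \cite{LP}. Put
$$
\theta_i:=2i-1,\qquad D_\rho z:=(\rho^{\theta_1}z_1,\dots,\rho^{\theta_n}z_n),\qquad |z|_\theta:=\sum_i|z_i|^{1/\theta_i}.
$$
Fix an even smooth $\phi_0$ that equals $1$ for $|\xi|_\theta\leq1$ and $0$ for $|\xi|_\theta\geq2$. Let $\cR_{\leq j}$ be the Fourier multiplier $\phi_0(D_{2^{-j}}\xi)$ for $j\geq0$, and zero for $j<0$. Set $\cR_j:=\cR_{\leq j}-\cR_{\leq j-1}$.

For $r\in[1,\infty]$ and $\kappa\in\mR$, let $E$ be either of the spaces $L^r_\kappa$ and $\widetilde L^r$, with norms
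$$
\|h\|_{L^r_\kappa}:=\|\<\cdot\>^{-\kappa}h\|_{L^r},\qquad \|h\|_{\widetilde L^r}:=\sup_{z_0}\|\1_{|\cdot-z_0|\leq1}h\|_{L^r}.
$$
We take $\kappa=0$ in the second case. For a random field $h$ put $\|h\|_{E,p}:=\big\|\,\|h(\cdot)\|_p\big\|_E$. Then
\begin{align}\label{E1}
\|h(\e^{tB}\cdot+y)\|_{E,p}\lesssim\<y\>^{|\kappa|}\|h\|_{E,p},\qquad |t|\leq T.
\end{align}
Hence the usual Bernstein inequalities (see \cite{BCD}) hold in this norm. If $r\geq2$, Minkowski's inequality gives, for any $\sigma$-finite measure $\mathfrak m$,
\begin{align}\label{E2}
\Big\|\Big(\int|h_\alpha|^2\mathfrak m(\dif\alpha)\Big)^{1/2}\Big\|_E^2\leq\int\|h_\alpha\|_E^2\,\mathfrak m(\dif\alpha).
\end{align}

\begin{definition}
For $\gamma,\lambda\in\mR$, the space $\bB^{\gamma,\lambda}_{E,p}$ consists of the real or $\ell^2$-valued random tempered distributions with
$$
\|h\|_{\gamma,\lambda}:=\sup_{j\geq0}2^{j\gamma}(1+j)^\lambda\|\cR_jh\|_{E,p}<\infty.
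$$
For nonrandom $h$ put $|h|_\kappa:=\|h\|_{L^\infty_\kappa}$. The weighted H\"older space $\bC^{\gamma,\lambda}_\kappa$ is defined by the norm
$$
|h|_{\gamma,\lambda;\kappa}:=\sup_{j\geq0}2^{j\gamma}(1+j)^\lambda|\cR_jh|_\kappa.
$$
The index $\lambda$ is omitted when it is zero.
\end{definition}

Inequalities for $\|\cdot\|_{\gamma,\lambda}$ that involve no time variable also hold for $|\cdot|_{\gamma,\lambda;\kappa}$: take a one-point probability space. For $\gamma>0$, $\bB^\gamma_{L^\infty,p}$ is the H\"older--Zygmund space $\bC^\gamma_\theta(L^p(\Omega))$ \cite[Section 2.1]{ZZ}. In particular, $|h(z+y)-h(z)|\lesssim|y|^\gamma_\theta|h|_{\gamma;0}$ for $\gamma\in(0,1)$.

\begin{remark}\label{loc}
For $E=\widetilde L^r$, the norm $\|h\|_\gamma$ is equivalent to the localized norm $\sup_{z_0}\|\chi_{z_0}h\|_{\bB^\gamma_{L^r,p}}$ of \cite{ZZ}, where $\chi_{z_0}$ are the translates of a smooth cutoff. Indeed, $|\cR_l\chi_{z_0}(z)|\lesssim2^{-Ml}\<z-z_0\>^{-M}$ for every $M$. By the Fourier supports, $\|\cR_j(\chi_{z_0}\cR_kh)\|_{L^r,p}\lesssim2^{-M|j-k|}\|\cR_kh\|_{\widetilde L^r,p}$, which gives one bound. For the other, split $h$ by a smooth partition of unity. A piece at distance $R\geq1$ from a unit ball contributes $O(2^{-Mj}R^{-M})$ times the localized norm to $\cR_jh$ on that ball.
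\end{remark}

\begin{lemma}\label{prod}
Let $\alpha$ be a real or $\ell^2$-valued random field with $|\alpha|_0+|\alpha|_{\gamma,\lambda;0}\leq1$ for all $\omega$.
\begin{enumerate}[(i)]
\item If $\gamma'>\gamma\vee0$, then $\|\alpha h\|_{\gamma,\lambda}\lesssim\|h\|_{\gamma'}$.
\item If $0<\eps<\gamma\wedge1$ and $l\in\{0,1,2\}$, then
$$
\|\nabla_v^l\cR_j(\alpha h)-\alpha\nabla_v^l\cR_jh\|_{E,p}\lesssim2^{j(l-\gamma)}(1+j)^{-\lambda}\|h\|_{\gamma-\eps}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h'+h''$ with $h':=\cR_{\leq j-4}h$. Then $\cR_jh'=0$ and $\cR_j(\alpha h')=\sum_{|k-j|\leq2}\cR_j(h'\cR_k\alpha)$. So $h'$ contributes at most $C2^{j(l-\gamma)}(1+j)^{-\lambda}\|h\|_{E,p}$, where $l=0$ in (i).

In (i) the rest is bounded by $C\|h''\|_{E,p}\lesssim2^{-j\gamma'}\|h\|_{\gamma'}$. In (ii) choose $\eta\in(\eps,\gamma\wedge1)$. Since $\alpha$ is $\eta$-H\"older for $|\cdot|_\theta$, the commutator applied to $h''$ is bounded by $C2^{j(l-\eta)}\|h''\|_{E,p}\lesssim2^{j(l-\gamma+\eps-\eta)}\|h\|_{\gamma-\eps}$.
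\end{proof}

\subsection{The transport group}
Let $\Gamma_th(z):=h(\e^{tB}z)$, and put
$$
\Phi_\rho(t):=D_\rho^{-1}\e^{tB}D_\rho,\qquad B_\varrho:=\varrho^2D_\varrho^{-1}BD_\varrho.
$$
The blocks of $B_\varrho$ are $\varrho^{2(l-i+1)}B_{il}$. Thus $B_\varrho$ extends continuously to $\varrho=0$, and it satisfies \eqref{B} for $\varrho\leq1$.

\begin{lemma}\label{flow}
Let $\rho\in(0,1]$. For $|t|\leq T$ we have $|\Phi_\rho(t)|\lesssim\<t/\rho^2\>^{n-1}$. For $\rho^2\leq t\leq T$,
$$
\int_0^t\Phi_\rho(-t')\iota\iota^*\Phi_\rho(-t')^*\dif t'\gtrsim t\,\mI.
$$
\end{lemma}
\begin{proof}
Put $\varrho:=\rho\vee\sqrt{|t|}$ and $R:=\varrho/\rho\geq1$. Then $\Phi_\rho(t')=D_R\exp(t'\varrho^{-2}B_\varrho)D_R^{-1}$, which gives the first bound. Since $D_R^{-1}\iota=R^{-1}\iota$, the integral equals $\rho^2D_RQ D_R$, where
$$
Q:=\int_0^1\e^{-t'B_\varrho}\iota\iota^*\e^{-t'B^*_\varrho}\dif t'.
$$
If $Q\xi=0$, then $\iota^*(B_\varrho^*)^l\xi=0$ for all $l\geq0$. By \eqref{B}, this gives $\xi_1=0,\xi_2=0,\dots$ in turn. So $Q$ is positive definite, uniformly in $B$ and $\varrho\leq1\vee\sqrt T$ by compactness. Finally, $\rho^2D_R^2\geq t\mI$.
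\end{proof}

The kinetic case of the following frequency localization is in \cite{HWZ}.

\begin{lemma}\label{trans}
Let $j\geq0$, $\rho=2^{-j}$, $t\in[0,T]$ and $\Lambda=\<4^jt\>$. Let $\varphi$ be the kernel of $\cR_j$ rescaled to unit size. With $\mathfrak h:=D_\rho\Phi_\rho(t)(y-y')$,
\begin{align}\label{T1}
\cR_j\Gamma_th(z+D_\rho y)=\sum_{k:\,2^{|k-j|}\leq C\Lambda^n}\int\varphi(y')\,\cR_kh(\e^{tB}z+\mathfrak h)\dif y'.
\end{align}
Consequently,
\begin{align}\label{T2}
\|\cR_j\Gamma_th(\cdot+D_\rho y)\|_{E,p}\lesssim\Lambda^M\<\rho y\>^M2^{-j\gamma}(1+j)^{-\lambda}\|h\|_{\gamma,\lambda}.
\end{align}
\end{lemma}
\begin{proof}
Only the range of $k$ in \eqref{T1} needs proof. If $\cR_j\Gamma_t\cR_k\neq0$, there is $\xi$ such that $D_\rho^{-1}\xi$ lies in the support of the symbol of $\cR_k$ and $D_\rho^{-1}\Phi_\rho(t)^*\xi$ in that of $\cR_j$. If $k>j$, then $2^{k-j-1}\leq|\xi|_\theta\lesssim\<\xi\>\lesssim\Lambda^n$ by Lemma \ref{flow}. If $k<j$, then $\Lambda^{-n}\lesssim|\xi|\leq|\xi|_\theta\leq2^{k-j+1}$. Now \eqref{T2} follows from \eqref{E1}.
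\end{proof}

\subsection{Moment bounds}
We use Zakai's inequality \cite{Za}, which also holds for integrands with values in a Hilbert space:
\begin{align}\label{Zak}
\Big\|\int_0^tg^k\dif W^k\Big\|_q^2\leq q\int_0^t\|g(t')\|_q^2\dif t',\qquad q\geq2.
\end{align}
We write $\xi=\cO(\delta)$ if $\|\xi\|_q\leq C_q\delta$ for every $q<\infty$. Replacing a supremum of $q$-th powers by their sum, we see that for a countable family,
\begin{align}\label{U}
\xi_\alpha=\cO(\delta_\alpha)\text{ uniformly in }\alpha,\quad\sum_\alpha\delta_\alpha^{q_0}\lesssim1\text{ for some }q_0>0\quad\Longrightarrow\quad\sup_\alpha|\xi_\alpha|=\cO(1).
\end{align}

\section{Model equations}

Fix an even $\tilde\phi\in C_c^\infty(\mR^N\setminus\{0\})$ that equals $1$ near the annulus $\{\frac12\leq|\xi|_\theta\leq2\}$. Let $\Lambda\geq1$, and let $\Sigma\geq0$ be a symmetric matrix with $|\Sigma|\lesssim\Lambda^M$ and $\Sigma\gtrsim(\Lambda-2)\mI$. Every derivative of $\tilde\phi(\xi)\e^{-\xi\cdot\Sigma\xi}$ decays exponentially in $\Lambda$. Hence there is $c_*>0$ such that the kernel $K$ of this multiplier satisfies
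\begin{align}\label{ker}
|\nabla^lK(y)|\leq C_{l,m}\,\e^{-2c_*\Lambda}\<y\>^{-m}\qquad\text{for all }l,m.
\end{align}

\subsection{Equations without noise}
Let $A(t)$ be a measurable, bounded and uniformly positive definite family of symmetric $d\times d$ matrices. The equation $\p_tu=\tr(A\nabla_v^2u)+Bz\cdot\nabla u$ with $u(t_1)=h$ is solved by
$$
P^A_{t_1,t}h:=\exp(\tr(\Sigma\nabla^2))\Gamma_{t-t_1}h,\qquad\Sigma:=\int_{t_1}^t\e^{(t'-t)B}\iota A(t')\iota^*\e^{(t'-t)B^*}\dif t'.
$$

\begin{lemma}\label{heat}
For $j\geq0$ and $0\leq t-t_1\leq T$,
$$
\|\cR_jP^A_{t_1,t}h\|_{E,p}\lesssim\e^{-c_*4^j(t-t_1)}2^{-j\gamma}(1+j)^{-\lambda}\|h\|_{\gamma,\lambda}.
$$
\end{lemma}
\begin{proof}
For $j\geq1$, Lemma \ref{flow} shows that \eqref{ker} applies to $D_{2^j}\Sigma D_{2^j}$ with $\Lambda=\<4^j(t-t_1)\>$. Combine this with \eqref{E1} and \eqref{T2}. For $j=0$, use instead that $\exp(\tr(\Sigma\nabla^2))$ is convolution with a Gaussian measure of bounded covariance.
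\end{proof}

\subsection{Equations on one frequency band}
Let $\mH$ be the space of $h\in L^2_{M_1}$ with spectrum in $\{\frac12\leq|\xi|_\theta\leq2\}$, for some fixed $M_1>0$. Derivatives are bounded operators on $\mH$, and point evaluations are continuous. Let $U$ be a continuous $\mH$-valued solution of
\begin{align}\label{mod}
\dif U=[\tr(\fa_\tau\nabla^2U)+F]\dif\tau+[\fs^k_\tau\cdot\nabla U+G^k]\dif W^k_\tau,\qquad\tau\in[0,L].
\end{align}
Here $F$ and $G$ are predictable, with paths in $L^2([0,L];\mH)$ and $L^2([0,L];\ell^2(\mH))$. The coefficients are predictable and do not depend on the space variable $y$. With $\Lambda_\tau:=\<L-\tau\>$, we assume that for some $M_0\geq1$,
\begin{align}\label{modH}
|\fa_\tau|+|\fs_\tau|\leq M_0\Lambda_\tau^{M_0},\qquad\fq_\tau:=\fa_\tau-\tfrac12\fs_\tau\fs_\tau^*\geq0,\qquad\int_\tau^L\fq_{\tau'}\dif\tau'\geq\frac{\Lambda_\tau-2}{M_0}\mI.
\end{align}

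\begin{theorem}\label{model}
Let $M\geq1$. The constants below do not depend on $L$.
\begin{enumerate}[(i)]
\item For $p\in[2,\infty)$ and $w(\tau,y):=(\Lambda_\tau\<y\>)^{-2M}$,
$$
\|U(L,0)\|_p^2\lesssim\int w(0,y)\|U(0,y)\|_p^2\dif y+\int_0^L\!\!\int w\,\big(\|F\|_p^2+\|G\|_p^2\big)\dif y\dif\tau.
$$
\item Let $\delta\in(0,1]$ and $\fb_0,\fb_1\geq0$ be numbers. Suppose that on an event $\Omega_0$, for all $y$ and almost all $\tau$,
$$
|U(0,y)|\leq\fb_0\Lambda_0^M\<\delta y\>^M,\quad|F(\tau,y)|\leq\fb_0\Lambda_\tau^M\<\delta y\>^M,\quad|G(\tau,y)|\leq\fb_1\Lambda_\tau^M\<\delta y\>^M.
$$
Then, with $C$ independent of $\delta$ and of $q\geq2$,
$$
\|\1_{\Omega_0}U(L,0)\|_q\leq C\<\delta\sqrt q\>^{2M}(\fb_0+\sqrt q\,\fb_1).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
We first derive a formula for $U(L,0)$. Put
$$
Z_{\tau,\tau'}:=\int_\tau^{\tau'}\fs^k\dif W^k,\qquad\cI_{\tau,\tau'}(y):=\int_\tau^{\tau'}G^k(t,y-Z_{\tau,t})\dif W^k_t.
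$$
We use the jointly continuous version $\cI_{\tau,\tau'}=(\cI_{0,\tau'}-\cI_{0,\tau})(\cdot+Z_{0,\tau})$. Let a bar denote evaluation at $y-Z_{0,\tau}$. Translations form a norm-smooth group on $\mH$, so It\^o's product rule gives
$$
\dif\bar U=[\tr(\fq\nabla^2\bar U)+\bar F-\fs^k\cdot\nabla\bar G^k]\dif\tau+\dif\cI_{0,\tau}.
$$
Let $K_\tau$ be the kernel in \eqref{ker} for $\Sigma=\int_\tau^L\fq$ and $\Lambda=\Lambda_\tau$. Its time derivative is $\dot K_\tau=-\tr(\fq_\tau\nabla^2K_\tau)$. For almost every $\omega$, the function $\tau\mapsto K_\tau*(\bar U(\tau)+\cI_{0,L}-\cI_{0,\tau})$ is absolutely continuous and ends at $\bar U(L)$. We integrate its derivative and evaluate at $Z_{0,L}$:
\begin{align}\label{rep}
\begin{split}
U(L,0)&=K_0*\big(U(0)+\cI_{0,L}\big)(Z_{0,L})\\
&\quad+\int_0^L\Big[K_\tau*F(\tau)-(\fs^k_\tau\cdot\nabla K_\tau)*G^k(\tau)+\dot K_\tau*\cI_{\tau,L}\Big](Z_{\tau,L})\dif\tau.
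\end{split}
\end{align}
By \eqref{Zak} and \eqref{modH},
\begin{align}\label{Z}
\mE\big(|Z_{\tau,\tau'}|^q\mid\sF_\tau\big)^{1/q}\leq C\sqrt q\,\Lambda_\tau^{M_0+1}.
\end{align}
All powers of $\Lambda_\tau$ below are absorbed by the exponential in \eqref{ker}.

(i) We may assume $M\geq M_1$. Use $\<Z-y\>^{-1}\leq\<Z\>\<y\>^{-1}$ and condition on $\sF_\tau$. This gives
$$
\|K_\tau*F(\tau)(Z_{\tau,L})\|_p\lesssim\e^{-c_*\Lambda_\tau}\int\<y\>^{-M-N}\|F(\tau,y)\|_p\dif y.
$$
The terms of \eqref{rep} with $U(0)$ and $G(\tau)$ obey the same bound. The Cauchy--Schwarz inequality settles these three terms.

For the remaining terms fix $\tau$. Put $R:=\Lambda_\tau^{M_0+1}$, $\varpi(y):=(1+|y/R|^2)^{-M/2}$ and
$$
V_t(y):=\varpi(y-Z_{\tau,t})\cI_{\tau,t}(y),\qquad\hat G_t(y):=(\varpi G(t))(y-Z_{\tau,t}),\qquad t\in[\tau,L].
$$
By It\^o's formula,
$$
\dif V=(\alpha V+\zeta^k\hat G^k)\dif t+(\zeta^kV+\hat G^k)\dif W^k,\qquad V_\tau=0,
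$$
where $\zeta^k=-\fs^k\cdot\nabla\varpi/\varpi$ and $\alpha=\tr(\fs\fs^*\nabla^2\varpi)/(2\varpi)$ are evaluated at $y-Z_{\tau,t}$. The choice of $R$ gives $|\zeta|\lesssim\Lambda_\tau^{-1}$ and $|\alpha|\lesssim\Lambda_\tau^{-2}$. Let $x(t):=\|V_t\|^2_{L^p(\Omega;L^2)}$, which is finite after stopping. By \eqref{Zak},
$$
x(t)\lesssim\Lambda_\tau^{-1}\int_\tau^tx(t')\dif t'+\int_\tau^L\|\hat G_{t'}\|^2_{L^p(\Omega;L^2)}\dif t'.
$$
Now $\|\hat G_t\|_{L^2}=\|\varpi G(t)\|_{L^2}$ and $L-\tau\leq\Lambda_\tau$. Gronwall's inequality and Minkowski's inequality (here $p\geq2$) yield
$$
x(L)\lesssim\int_\tau^L\!\!\int\varpi^2\|G\|_p^2\dif y\dif t\lesssim(R\Lambda_\tau)^{2M}\int_0^L\!\!\int w\,\|G\|_p^2\dif y\dif t.
$$
Finally, $|\dot K_\tau*\cI_{\tau,L}(Z_{\tau,L})|\leq\|\dot K_\tau/\varpi\|_{L^2}\|V_L\|_{L^2}$, and likewise for $K_0*\cI_{0,L}$. By \eqref{ker}, this proves (i).

(ii) On $\Omega_0$, the terms of \eqref{rep} without $\cI$ are bounded by $C\e^{-c_*\Lambda_\tau}(\fb_0+\fb_1)\<\delta Z_{\tau,L}\>^M$. They are covered by \eqref{Z}.

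In $\cI$, replace $G(t)$ by zero whenever its bound fails for some $y$. This keeps $G$ predictable and does not change $\cI$ on $\Omega_0$. By \eqref{Zak} and \eqref{Z},
$$
\<\delta y\>^{-M}\|\cI_{\tau,L}(y)\|_{2q}\leq C\Lambda_\tau^C\sqrt q\,\<\delta\sqrt q\>^M\fb_1.
$$
By Fubini's theorem, the same bound holds for $\|\Xi\|_{2q}$, where
$$
\Xi^{2q}:=\int\big|\<\delta y\>^{-M}\cI_{\tau,L}(y)\big|^{2q}\<y\>^{-N-1}\dif y.
$$
H\"older's inequality in $y$ and \eqref{ker} give
$$
|\dot K_\tau*\cI_{\tau,L}(Z_{\tau,L})|\leq C\e^{-c_*\Lambda_\tau}\,\Xi\,\<\delta Z_{\tau,L}\>^M\<Z_{\tau,L}\>^{(N+1)/(2q)}.
$$
The last two factors have $L^{4q}(\Omega)$-norms at most $C\Lambda_\tau^C\<\delta\sqrt q\>^M$ and $C\Lambda_\tau^C$. Apply H\"older's inequality in $\omega$ and integrate in $\tau$. The term $K_0*\cI_{0,L}$ is treated in the same way.
\end{proof}

\section{SKEs with variable random coefficients}

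Fix $\beta>0$ and $\eps:=(\beta\wedge1)/4$. To treat both equations together, put
$$
(s,\fL,\fM,\varsigma):=(2+\beta,\sL,\sM,\sigma)\ \text{ for \eqref{eq1}},\qquad(s,\fL,\fM,\varsigma):=(\beta,\sL^*,\sM^*,-\sigma)\ \text{ for \eqref{eq2}},
$$
and $\bw_j:=2^{js}(1+j)^\lambda$. The following assumptions are imposed for all $(t,\omega)$.
\begin{enumerate}
\item[{\bf(H$_0$)}] We have $2a-\sigma\sigma^*\geq c_0\mI$, and $a,b,c,\sigma,\nu$ are bounded by $c_1$.
\item[{\bf(H$_1^{\lambda,\mu}$)}] For \eqref{eq1}, $|(a,b,c)|_{\beta,\lambda;0}+|(\sigma,\nu)|_{1+\beta,\mu;0}\leq c_2$. For \eqref{eq2},
$$
|a|_{\beta,\lambda;0}+|b|_{\beta-1,\lambda;0}+|c|_{\beta-2,\lambda;0}+|\sigma|_{\beta,\mu;0}+|\nu|_{\beta-1,\mu;0}\leq c_2.
$$
\end{enumerate}
Conditions with a negative smoothness index follow from {\bf(H$_0$)}. For $\beta<1$, $\lambda=\mu=0$ and $c=\nu=0$, these are the assumptions of \cite{ZZ}.

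\begin{definition}
Let $u_0$ be $\sF_0$-measurable and let $f,g$ be predictable. A solution is a predictable distribution-valued process $u$ for which the integrated equation, tested against any $\varphi\in C_c^\infty$, holds almost surely for each $t\in[0,T]$.
\end{definition}

In all the classes below, $u$ is a function, and for \eqref{eq1} so are $\nabla_vu$ and $\nabla^2_vu$. The products in the equations are therefore pointwise. Let $H:=(1+|z|^2)^lH^{-l}(\mR^N)$. For given indices and large $l$, Minkowski's inequality gives $\bB^{\gamma,\lambda}_{E,p}\subset L^p(\Omega;H)$. So the equation holds in $H$, and we always take the version of $u$ that is continuous in $H$. Note that
\begin{align}\label{H}
|\cR_jh|_M+|\nabla\cR_jh|_M\lesssim2^{Mj}\|h\|_H.
\end{align}

\subsection{Freezing the coefficients}
Let $u$ be a solution that is bounded in $\bB^{s-\eps}_{E,p}$. Fix $t_0\in[0,T]$, $z\in\mR^N$ and $j\geq1$. Put $\rho:=2^{-j}$, $L:=4^jt_0$, $t:=\rho^2\tau$ and $z_t:=\e^{(t_0-t)B}z$. With $\Pi_\tau h(y):=\cR_j\Gamma_{t_0-t}h(z+D_\rho y)$, define
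\begin{align*}
U(\tau)&:=\Pi_\tau u(t),\\
F(\tau)&:=\rho^2\,\Pi_\tau\big[f+\fL u-\tr(a(t,z_t)\nabla^2_vu)\big](t),\\
G(\tau)&:=\rho\,\Pi_\tau\big[g+\fM u-\varsigma(t,z_t)\cdot\nabla_vu\big](t).
\end{align*}

\begin{lemma}\label{freeze}
Assume {\bf(H$_0$)} and {\bf(H$_1^{\lambda,\mu}$)}. Then $U(L,0)=\cR_ju(t_0,z)$, and $U$ solves an equation \eqref{mod} that satisfies \eqref{modH}, driven by $\rho^{-1}W_{\rho^2\tau}$. With $\delta:=\rho^\eps$ and norms taken in the variable $z$,
\begin{align*}
\|U(0,y)\|_{E,p}&\lesssim\Lambda_0^M\<\delta y\>^M\bw_j^{-1}\|u_0\|_{s,\lambda},\\
\|F(\tau,y)\|_{E,p}&\lesssim\Lambda_\tau^M\<\delta y\>^M\bw_j^{-1}\big(\|f(t)\|_{s-2,\lambda}+\|u(t)\|_{s-\eps}\big),\\
\|G(\tau,y)\|_{E,p}&\lesssim\Lambda_\tau^M\<\delta y\>^M\bw_j^{-1}(1+j)^{\lambda-\mu}\big(\|g(t)\|_{s-1,\mu}+\|u(t)\|_{s-\eps}\big).
\end{align*}
These bounds also hold for each fixed $\omega$, in the weighted supremum and H\"older norms.
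\end{lemma}
\begin{proof}
The time derivative of $\Pi_\tau$ cancels the term $Bz\cdot\nabla u$. Moreover, $\rho\,\Pi_\tau\nabla_v=J_\tau^*\nabla\Pi_\tau$ with $J_\tau:=\Phi_\rho(t-t_0)\iota$. So \eqref{mod} holds, for large $M_1$, with $\fa=J a(t,z_t)J^*$ and $\fs=J\varsigma(t,z_t)$. Lemma \ref{flow} and {\bf(H$_0$)} give \eqref{modH}.

The terms with $u_0,f,g$ are bounded by \eqref{T2}. Apply Lemma \ref{prod}(ii) to the leading coefficients and Lemma \ref{prod}(i) to the others. For both equations this gives
\begin{align}\label{comm}
\begin{split}
\|\cR_k\fL u-\tr(a\nabla_v^2\cR_ku)\|_{E,p}&\lesssim2^{k(2-s)}(1+k)^{-\lambda}\|u\|_{s-\eps},\\
\|\cR_k\fM u-\varsigma\cdot\nabla_v\cR_ku\|_{E,p}&\lesssim2^{k(1-s)}(1+k)^{-\mu}\|u\|_{s-\eps}.
\end{split}
\end{align}
In \eqref{T1}, these differences contribute in the same way as $\cR_kf$ and $\cR_kg$. What remains of the integrand for $\rho^{-2}F$ is
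$$
\tr\big([a(t,z_t+\mathfrak h)-a(t,z_t)]\nabla_v^2\cR_ku(t,z_t+\mathfrak h)\big).
$$
Both $a$ and $\sigma$ are $3\eps$-H\"older, and
$$
|\mathfrak h|_\theta^{3\eps}\lesssim\rho^{3\eps}\Lambda_\tau^n\<y\>\<y'\>\leq\rho^{2\eps}\Lambda_\tau^n\<\delta y\>\<y'\>.
$$
By \eqref{E1}, the contribution to $F$ is at most $C\Lambda_\tau^M\<\delta y\>^M\rho^{s+\eps}\|u\|_{s-\eps}$. The same holds for $G$. The factor $\rho^\eps$ absorbs the powers of $1+j$. Only inequalities at a fixed time were used, so the last assertion follows too.
\end{proof}

\subsection{Besov and H\"older estimates of moments}

\begin{theorem}\label{ThA}
Let $\beta>0$, $\lambda,\kappa\in\mR$, $r\in[2,\infty]$, $p\in[2,\infty)$ and $E\in\{L^r_\kappa,\widetilde L^r\}$. Assume {\bf(H$_0$)}, {\bf(H$_1^{\lambda,\lambda}$)} and
$$
\mathbf D:=\|u_0\|_{s,\lambda}+\sup_{t\leq T}\big(\|f(t)\|_{s-2,\lambda}+\|g(t)\|_{s-1,\lambda}\big)<\infty.
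$$
Then each of \eqref{eq1} and \eqref{eq2} has a unique solution that is bounded in $\bB^{s,\lambda}_{E,p}$, and
\begin{align}\label{estA}
\sup_{t\leq T}\|u(t)\|_{s,\lambda}\leq C\mathbf D.
\end{align}
\end{theorem}
\begin{proof}
(i) Let $u$ be a solution in this class, and put $x(t):=\sup_{t'\leq t}\|u(t')\|_{s,\lambda}$. Apply Theorem \ref{model}(i), with a large exponent, for every $z$. Take the $E$-norm and use \eqref{E2} and Lemma \ref{freeze}. For $j\geq1$ we get
$$
\bw_j\|\cR_ju(t_0)\|_{E,p}\lesssim\mathbf D+\sup_{t\leq t_0}\|u(t)\|_{s-\eps}.
$$
This is trivial for $j=0$. Since $2^{j(s-\eps)}/\bw_j\to0$, the high blocks on the right can be absorbed. So for a fixed $J$,
\begin{align}\label{low}
x(t_0)\lesssim\mathbf D+\sup_{t\leq t_0}\max_{j\leq J}\|\cR_ju(t)\|_{E,p}.
\end{align}
By \eqref{comm},
\begin{align}\label{bdd}
\|\fL u\|_{s-2,\lambda}+\|\fM u\|_{s-1,\lambda}\lesssim\|u\|_{s,\lambda}.
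\end{align}
We also have
$$
u(t)=\Gamma_tu_0+\int_0^t\Gamma_{t-t'}(\fL u+f)\dif t'+\int_0^t\Gamma_{t-t'}(\fM^ku+g^k)\dif W^k_{t'}.
$$
By \eqref{Zak}, \eqref{E2} and \eqref{T2}, the square of the last term in \eqref{low} is at most $C\mathbf D^2+C\int_0^{t_0}x^2\dif t$. Gronwall's inequality gives \eqref{estA} and uniqueness.

(ii) For $(\fL,\fM)=(\Delta_v,0)$, a solution is
$$
u(t)=P^\mI_{0,t}u_0+\int_0^tP^\mI_{t',t}f\dif t'+\int_0^tP^\mI_{t',t}g^k\dif W^k_{t'}.
$$
It lies in the required class by Lemma \ref{heat}, \eqref{Zak} and \eqref{E2}. The pairs $(\vartheta\fL+(1-\vartheta)\Delta_v,\vartheta\fM)$ satisfy the assumptions uniformly in $\vartheta\in[0,1]$. By \eqref{estA} and \eqref{bdd}, the contraction principle carries solvability from $\vartheta$ to $\vartheta'$ whenever $|\vartheta-\vartheta'|$ is below a fixed constant. Finitely many steps reach $\vartheta=1$.
\end{proof}

By Remark \ref{loc}, the kinetic case with $E=\widetilde L^p$, $\beta<1$ and $\lambda=0$ gives back \cite[Theorems 5.2 and 5.5]{ZZ}. The choice $E=L^\infty$ gives the Schauder estimate in $\bC^s_\theta(L^p(\Omega))$.

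\section{Pathwise Schauder estimates}

In this section we assume {\bf(H$_0$)} and {\bf(H$_1^{\lambda,\lambda+1/2}$)}. We measure the data by
$$
\cD_t:=|u_0|_{s,\lambda;\kappa}+\sup_{t'\leq t}\big(|f(t')|_{s-2,\lambda;\kappa}+|g(t')|_{s-1,\lambda+\frac12;\kappa}\big),\qquad\cD_0:=|u_0|_{s,\lambda;\kappa}.
$$
This process is adapted, increasing and left-continuous. We set $f=g=0$ after time $T$.

We use the following symmetry. Let $z_0\in\mR^N$, $t_1\geq0$ and $\varrho=2^{-i}$ with an integer $i\geq0$. Put
\begin{align}\label{sym}
\tilde u(t,y):=u(t',\e^{-t'B}z_0+D_\varrho y),\qquad t':=t_1+\varrho^2t.
\end{align}
Then $\tilde u$ solves an equation of the same form, driven by $\varrho^{-1}(W_{t'}-W_{t_1})$. Its matrix is $B_\varrho$, its coefficients are $(\tilde a,\varrho\tilde b,\varrho^2\tilde c,\tilde\sigma,\varrho\tilde\nu)$, and its free terms are $(\varrho^2\tilde f,\varrho\tilde g)$. For $k\geq1$, the block $\cR_k$ in the new variables corresponds to $\cR_{k+i}$ in the old ones. So the assumptions hold uniformly in $(z_0,t_1,i)$.

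Write $u^{z_0}$ for $\tilde u$ when $t_1=i=0$, and put $[h]_j:=\sup_{|z|\leq1}|\cR_jh(z)|$. For a fine enough lattice $\mathcal Z\subset\mR^N$, any $\kappa\in\mR$ and $t\leq T$,
\begin{align}\label{glob}
|\cR_ju(t)|_\kappa\lesssim\sup_{z_0\in\mathcal Z}\<z_0\>^{-\kappa}[u^{z_0}(t)]_j,\qquad|\cR_ju^{z_0}(t)|_{|\kappa|}\lesssim\<z_0\>^\kappa|\cR_ju(t)|_\kappa.
\end{align}
Together with \eqref{U}, this turns an $\cO(1)$ bound on the unit ball into a weighted bound on $\mR^N$, with an arbitrarily small loss in the weight.

\subsection{Suprema inside the expectation}

\begin{theorem}\label{ThB}
Let $\beta>0$, $\lambda\in\mR$ and $\kappa<\kappa'$. Assume {\bf(H$_0$)}, {\bf(H$_1^{\lambda,\lambda+1/2}$)} and $\cD_T<\infty$ a.s. Then each of \eqref{eq1} and \eqref{eq2} has a unique solution whose paths are bounded in $\bC^{s,\lambda}_{\kappa'}$. For every $p\in(0,\infty)$,
\begin{align}\label{estB}
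\mE\sup_{t\leq T}|u(t)|^p_{s,\lambda;\kappa'}\leq C\,\mE\,\cD_T^p.
\end{align}
\end{theorem}

We begin with the case $\cD_T\leq1$. Theorem \ref{ThA}, applied with $\beta-\eps/2$ and $E=L^\infty_\kappa$, gives a solution such that
\begin{align}\label{first}
\cR_ju(t,z)=\cO\big(2^{-j(s-\eps/2)}\<z\>^\kappa\big).
\end{align}
For this solution put
$$
X_j(t):=\bw_j\sup_{t'\leq t}[u(t')]_j,\qquad Y(t):=\sup_{t'\leq t}|u(t')|_{s-\eps;\kappa'}.
$$

\begin{lemma}\label{tail}
If $\cD_T\leq1$, then $Y(T)=\cO(1)$. For every $q\geq2$ there is $C_q$ such that
\begin{align}\label{tail1}
\mP\big(X_j(t)>C_qx^2,\ Y(t)\leq x\big)\leq C_q(2^jx)^{-q},\qquad x\geq2,\ j\geq0,\ t\leq T.
\end{align}
\end{lemma}
\begin{proof}
The equation, \eqref{Zak} and Kolmogorov's criterion give $\|u\|_{C^{1/4}([0,T];H)}=\cO(1)$. By \eqref{H}, there is a grid $\mathcal G_j\subset[0,t]\times\{|z|\leq1\}$ with at most $C2^{Mj}$ points such that
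\begin{align}\label{grid}
\sup_{t'\leq t}[u(t')]_j\leq\max_{\mathcal G_j}|\cR_ju|+\cO(2^{-j(s+2)}).
\end{align}
By \eqref{first} and \eqref{U}, $\sup_j2^{j(s-\eps)}\sup_{t\leq T}[u(t)]_j=\cO(1)$. Applying this to $\<z_0\>^{-\kappa}u^{z_0}$ and using \eqref{glob}, we get $Y(T)=\cO(1)$.

Estimate \eqref{tail1} is trivial for $j=0$. Let $j\geq1$ and $(t_0,z)\in\mathcal G_j$. By Lemma \ref{freeze} for fixed $\omega$, Theorem \ref{model}(ii) applies with
$$
\Omega_0=\{Y(t)\leq x\},\qquad\delta=2^{-j\eps},\qquad\fb_0=Cx\bw_j^{-1},\qquad\fb_1=(1+j)^{-1/2}\fb_0.
$$
Take the moment $q_j:=(q+M)(1+j)$. Both $\delta\sqrt{q_j}$ and $\sqrt{q_j}\,\fb_1/\fb_0$ are bounded in $j$. Hence
$$
\|\1_{\Omega_0}\bw_j\cR_ju(t_0,z)\|_{q_j}\leq C_qx.
$$
This variable exceeds $C_qx^2$ in absolute value with probability at most $x^{-q_j}\leq x^{-q}2^{-(q+M)j}$. Sum over $\mathcal G_j$. The error in \eqref{grid}, multiplied by $\bw_j$, is $\cO(2^{-j})$, and Chebyshev's inequality applies to it.
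\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
(i) We first prove local uniqueness. Let $u$ be a solution with bounded paths, with $u_0=0$, and with $f=g=0$ before a stopping time $\tau\leq T$. Let $\tau':=\tau\wedge\inf\{t:|u(t)|_{s,\lambda;\kappa'}>R\}$. By lower semicontinuity, the norm is at most $R$ on $[0,\tau']$. After $\tau'$, replace $(\fL,\fM)$ by $(\Delta_v,0)$ and $u(t)$ by $P^\mI_{\tau',t}u(\tau')$. By Lemma \ref{heat}, the new process is a uniformly bounded solution with zero data. It vanishes by Theorem \ref{ThA}. Letting $R\to\infty$ gives $u=0$ on $[0,\tau]$.

(ii) Let $\cD_T\leq1$. Summing \eqref{tail1} over $j$ and adding $\mP(Y(T)>x)$, we find that $\sup_jX_j(T)=\cO(1)$. By \eqref{glob} and \eqref{U}, $\sup_{t\leq T}|u(t)|_{s,\lambda;\kappa'}=\cO(1)$.

(iii) For general data we use a decomposition modelled on martingale atoms \cite{He}. For $m\in\mZ$, multiply $u_0$ by $\1_{2^{m-1}<\cD_0\leq2^m}$ and $(f,g)(t)$ by $\1_{2^{m-1}<\cD_t\leq2^m}$. These data have size at most $2^m$. Let $u^m$ be their solution, and put
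$$
X^m:=\sup_{t\leq T}|u^m(t)|_{s,\lambda;\kappa'},\quad\tau_m:=\inf\{t:\cD_t>2^{m-1}\},\quad\Omega_m:=\{\cD_T>2^{m-1}\}.
$$
Then $\Omega_m=\{\tau_m<\infty\}\in\sF_{\tau_m}$. By (i), $\1_{\tau_m>0}u^m$ vanishes up to time $\tau_m$. In particular, $X^m=0$ outside $\Omega_m$. Apply (ii) to $2^{-m}u^m(\tau_m+\cdot)$, with the filtration $(\sF_{\tau_m+t})$ and the measure $\mP(\cdot\mid\Omega_m)$. This gives
$$
\mE(X^m)^q\leq C_q2^{mq}\mP(\Omega_m).
$$
Hence $\sum_mX^m<\infty$ a.s., and $u:=\sum_mu^m$ is a solution. For $q>p\vee1$ put $\Theta:=\sum_m2^{m(p-q)}(X^m)^q$. Then $\mE\Theta\lesssim\sum_m2^{mp}\mP(\Omega_m)\lesssim\mE\cD_T^p$. By H\"older's inequality for sums,
$$
\sum_mX^m=\sum_{m:\,2^{m-1}<\cD_T}X^m\lesssim\Theta^{1/q}\cD_T^{1-p/q}.
$$
H\"older's inequality in $\omega$ now gives \eqref{estB}.
\end{proof}

\begin{remark}\label{trunc}
By (iii), on $\{\cD_T\leq2^m\}$ the solution $u$ equals $\sum_{m'\leq m}u^{m'}$. This sum solves the equation with the data multiplied by $\1_{\cD_t\leq2^m}$, which have size at most $2^m$.
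\end{remark}

\begin{remark}
For $\lambda=-\frac12$, no extra logarithm is required of $\sigma,\nu,g$. So for \eqref{eq1}, under the assumptions of \cite{ZZ} on the coefficients and with pathwise H\"older data, $\nabla_v^2u$ has the spatial modulus of continuity $|y|_\theta^\beta\sqrt{\log(1/|y|_\theta)}$. This holds locally in $z$ and uniformly in $t$.
\end{remark}

\subsection{A random constant independent of the data}
In this subsection we consider \eqref{eq1} with $g=0$, so $s=2+\beta$.

\begin{theorem}\label{ThC}
Let $\beta>0$, $\lambda\in\mR$ and $\kappa<\kappa'$. Assume {\bf(H$_0$)} and {\bf(H$_1^{\lambda,\lambda+1/2}$)}. There is a random variable $\cK$, with $\|\cK\|_q\leq C_q$ for all $q<\infty$, that has the following property. For all data $(u_0,f,0)$ with $\cD_T<\infty$ a.s., the solution of \eqref{eq1} satisfies
$$
\sup_{t\leq T}|u(t)|_{2+\beta,\lambda;\kappa'}\leq\cK\Big(|u_0|_{2+\beta,\lambda;\kappa}+\sup_{t\leq T}|f(t)|_{\beta,\lambda;\kappa}\Big)\quad\text{a.s.}
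$$
\end{theorem}

The proof needs three lemmas. The first follows the standard energy argument; see \cite{Kr07}.

\begin{lemma}\label{comp}
If $u_0\geq0$, $f\geq0$ and $g=0$, then $u\geq0$.
\end{lemma}
\begin{proof}
By Remark \ref{trunc}, we may assume that $\cD_T$ is bounded. Mollify the coefficients and the data in $z$. Jensen's inequality preserves {\bf(H$_0$)}. The solutions converge to $u$ by Lemma \ref{prod} and Theorem \ref{ThA}, used with $\beta/2$. So we may assume that the coefficients and the data are smooth. By Theorem \ref{ThA}, all derivatives of $u$ then have moments of polynomial growth.

Let $w:=u^-$ and $\varpi:=(1+|z|^2)^{-M}$ with $M$ large. Note that $|\mathrm{div}(\varpi Bz)|+|\nabla\varpi|\lesssim\varpi$. It\^o's formula and integration by parts give
$$
\mE\int\varpi w(t)^4\leq\mE\int_0^t\!\!\int\varpi\big(-6c_0w^2|\nabla_vw|^2+Cw^3|\nabla_vw|+Cw^4\big)\leq C\,\mE\int_0^t\!\!\int\varpi w^4,
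$$
where $C$ may depend on the mollification. Hence $w=0$.
\end{proof}

Let $\bS(t,t_1)h$ be the solution with $f=g=0$ that starts at time $t_1$ from an $\sF_{t_1}$-measurable $h$. By uniqueness, it is linear over $\sF_{t_1}$-measurable scalars. Given $z_0$, we now write $z_t:=\e^{-tB}z_0$. Let $\bS^0$ be the same operator for the coefficients $a(t,z_t)$, $\sigma(t,z_t)$ and $b=c=\nu=0$. By the It\^o--Wentzell formula \cite{Kr11},
\begin{align}\label{S0}
\bS^0(t,t_1)h=(P^A_{t_1,t}h)(\cdot+\zeta_{t_1,t}),\qquad\zeta_{t_1,t}:=\e^{-tB}\int_{t_1}^t\e^{t'B}\iota\sigma^k(t',z_{t'})\dif W^k_{t'},
\end{align}
where $A(t):=(a-\frac12\sigma\sigma^*)(t,z_t)$. In particular, $\bS^0$ maps polynomials to polynomials. Below, $t_1\in[0,T+2]$ and $z_0$ ranges over a fixed bounded set.

\begin{lemma}\label{approx}
Let $\kappa\geq0$. There is $\eta\in(0,\eps]$ with $\beta-\eta\notin\mZ$, and there are random variables $\cA=\cA(i,t_1,z_0)=\cO(1)$, with the following property. Let $\varrho=2^{-i}$ and $\gamma\in\{\beta-\eta,s-\eta\}$, and let $h\in\bC^{s,\lambda}_\kappa$ be $\sF_{t_1}$-measurable. Then there is a polynomial $\pi$ of degree at most $s$, with $\sF_{t_1}$-measurable coefficients bounded by $C|h|_{\gamma;\kappa}$, such that a.s.
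$$
\big|(\bS-\bS^0)(t,t_1)(h-\pi)(z_t+D_\varrho y)\big|\leq\cA\,\varrho^{\gamma+3\eta}\<y\>^M|h|_{\gamma;\kappa}
$$
for all $t\in[t_1,t_1+2\varrho^2]$ and $y\in\mR^N$.
\end{lemma}
\begin{proof}
(i) Let $\gamma\in[\beta/2,s]\setminus\mZ$. Give each coordinate of the $l$-th block the degree $\theta_l$. Let $\pi$ be the sum of the Taylor monomials of $h$ at $z_{t_1}$ with degree less than $\gamma$. Its coefficients are bounded by Bernstein's inequality. The corresponding Taylor remainder of $\cR_kh$ at $z_{t_1}+y$ is at most $C2^{-k\gamma}|h|_{\gamma;\kappa}$ times
$$
(2^k|y|_\theta)^{\lceil\gamma\rceil}\ \text{ if }2^k|y|_\theta\leq1,\qquad(2^k|y|_\theta)^{\lfloor\gamma\rfloor}\<y\>^\kappa\ \text{ otherwise}.
$$
Summing over $k$ gives $|(h-\pi)(z_{t_1}+y)|\lesssim|y|_\theta^\gamma\<y\>^\kappa|h|_{\gamma;\kappa}$. Put $\tilde h:=(h-\pi)(z_{t_1}+D_\varrho\cdot)$ and $\bar\kappa:=\kappa+s$. For $k\geq1$ we have $\cR_k\tilde h=\cR_{k+i}h(z_{t_1}+D_\varrho\cdot)$. Therefore
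\begin{align}\label{tay}
|\tilde h|_{\beta/2;\bar\kappa}\lesssim\varrho^\gamma|h|_{\gamma;\kappa}.
\end{align}

For the rest of the proof we use the variables \eqref{sym}, with $t\in[0,2]$, and mark the rescaled operators by a tilde. Put $\kappa_1:=\bar\kappa+N+1$ and
$$
\mathcal N(\psi):=\sup_{t\leq2}\big|(\tilde\bS-\tilde\bS^0)(t,0)\psi\big|_{\kappa_1+3}.
$$

(ii) Let $\psi$ be nonrandom with $|\psi|_{s+1;\kappa_1}\leq1$, and let $u^0:=\tilde\bS^0(\cdot,0)\psi$. Theorem \ref{ThB} for the frozen equation gives $\sup_t|u^0|_{s+1;\kappa_1+1}=\cO(1)$. The difference $(\tilde\bS-\tilde\bS^0)\psi$ solves the rescaled equation with zero initial value and free terms
$$
f':=(\tilde\sL-\tilde\sL^0)u^0,\qquad g':=(\tilde\sM-\tilde\sM^0)u^0.
$$
The two sets of coefficients differ by at most $C\varrho^\eps\<y\>$. With Lemma \ref{prod}(i), this gives
\begin{align*}
\sup_t\big(|f'|_{\kappa_1+2}+|g'|_{\kappa_1+2}\big)&=\cO(\varrho^\eps),\\
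\sup_t\big(|f'|_{\beta,\lambda;\kappa_1+2}+|g'|_{1+\beta,\lambda;\kappa_1+2}\big)&=\cO(1).
\end{align*}
Interpolate between these bounds, and apply Theorem \ref{ThB} with $(\beta/2,0)$ in place of $(\beta,\lambda)$. We obtain $\mathcal N(\psi)=\cO(\varrho^{\eta_1})$ for some $\eta_1>0$.

(iii) Choose $\chi\in C_c^\infty((-1,1)^N)$ with $\sum_{l\in\mZ^N}\chi(\cdot-l)^2=1$. Put $\psi_{l,m}(y):=\chi(y-l)\e^{{\rm i}m\cdot y}$ for $l,m\in\mZ^N$. Then $|\psi_{l,m}|_{s+1;\kappa_1}\lesssim\<l\>^{-\kappa_1}\<m\>^{s+2}$. Let $J\geq0$, and expand each $\chi(\cdot-l)\cR_{\leq J}\tilde h$ in a Fourier series. By Bernstein's inequality,
$$
\cR_{\leq J}\tilde h=\sum_{l,m}h_{l,m}\psi_{l,m},\qquad|h_{l,m}|\lesssim2^{M_2J}\<l\>^{\bar\kappa}\<m\>^{-s-N-3}|\tilde h|_{\bar\kappa},
$$
for a fixed $M_2$. The coefficients are $\sF_{t_1}$-measurable, and the series converges in $\bC^{s+1}_{\kappa_1}$. By linearity and Theorem \ref{ThB},
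$$
\mathcal N(\cR_{\leq J}\tilde h)\lesssim2^{M_2J}\cA_1|\tilde h|_{\bar\kappa},\qquad\cA_1:=\sum_{l,m}\<l\>^{\bar\kappa}\<m\>^{-s-N-3}\mathcal N(\psi_{l,m}).
$$
By (ii), $\cA_1=\cO(\varrho^{\eta_1})$.

(iv) With $\varpi:=(1+|y|^2)^{\bar\kappa/2}$ we have $|\tilde h-\cR_{\leq J}\tilde h|\lesssim2^{-J\beta/2}|\tilde h|_{\beta/2;\bar\kappa}\,\varpi$. Lemma \ref{comp} gives
$$
\mathcal N(\tilde h-\cR_{\leq J}\tilde h)\lesssim2^{-J\beta/2}\cA_2|\tilde h|_{\beta/2;\bar\kappa},\qquad\cA_2:=\sup_{t\leq2}|(\tilde\bS+\tilde\bS^0)(t,0)\varpi|_{\kappa_1}.
$$
By Theorem \ref{ThB}, $\cA_2=\cO(1)$. Neither $\cA_1$ nor $\cA_2$ depends on $h$ or $\gamma$. For $J:=\lfloor i\eta_1/(2M_2)\rfloor$ we have $2^{M_2J}\cA_1+2^{-J\beta/2}\cA_2=\cO(\varrho^{3\eta})$ for all small $\eta>0$. Together with \eqref{tay}, this proves the lemma.
\end{proof}

From now on we tie the size of the cylinder to the frequency. For $j\geq1$ put
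$$
i:=\Big\lceil j\,\frac{s+\eta}{s+2\eta}\Big\rceil,\qquad\varrho:=2^{-i},\qquad\mathcal T_j:=[0,T]\cap\varrho^2\mZ.
$$
Then
\begin{align}\label{scales}
j/2\leq i\leq j,\qquad\bw_j\varrho^{s+2\eta}\lesssim2^{-j\eta/2},\qquad\bw_j\e^{-c_*4^j\varrho^2}\lesssim1.
\end{align}
The solutions that start from polynomials are measured by
$$
\cP(j,t_1):=\bw_j\max_{|\alpha|\leq s}\ \sup_{t_1\leq t\leq t_1+2\varrho^2}[\bS(t,t_1)z^\alpha]_j.
$$

\begin{lemma}\label{poly}
We have $\cP(j,t_1)=\cO(1)$ uniformly in $(j,t_1)$. Moreover,
$$
\sup_{j\geq1}\max_{t_1\in\mathcal T_j}\cP(j,t_1)=\cO(1).
$$
\end{lemma}
\begin{proof}
The first claim follows from Theorem \ref{ThB}. For the second, let $I:=(t_1,t_1+2\varrho^2]$. Let $w$ solve \eqref{eq1} with zero initial value and the free terms $\1_I(\sL+Bz\cdot\nabla)z^\alpha$ and $\1_I\sM z^\alpha$. For the weight $\kappa=s$, these data have size at most $C$. We have $w=0$ on $[0,t_1]$ and $w=\bS(\cdot,t_1)z^\alpha-z^\alpha$ on $I$. Also $\cR_jz^\alpha=0$.

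For large $M$, Theorem \ref{ThB} gives $\sup_I|w|_{s,\lambda;M}=\cO(1)$. The equation and the Burkholder--Davis--Gundy inequality give $\sup_I\|w\|_H=\cO(\varrho)$. By \eqref{H} and interpolation, $\sup_I|w|_{s-\eps;M}=\cO(\varrho^{\eta_2})$ for some $\eta_2>0$. For each $j$ there are at most $C4^j$ pairs $(t_1,\alpha)$. By \eqref{U}, the supremum $Y^*$ of these norms over all $(j,t_1,\alpha)$ is $\cO(1)$. Now \eqref{tail1} gives, for $q\geq3$ and $x\geq2$,
$$
\mP\Big(\sup_{j,t_1}\cP(j,t_1)>C_qx^2\Big)\leq\mP(Y^*>x)+C_q\sum_j4^j(2^jx)^{-q}\lesssim x^{-q}.
$$
Since $q$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
By Remark \ref{trunc}, it suffices to find $\cK=\cO(1)$ such that $X:=\sup_{t\leq T}|u(t)|_{s,\lambda;\kappa'}\leq\cK$ whenever $\cD_T\leq1$. We may also assume that $f$ has spectrum in a fixed ball, provided that $\cK$ does not depend on this ball. Indeed, $\cR_{\leq J}f$ is bounded in $\bC^{\beta,\lambda}_\kappa$ and converges to $f$ in $\bC^{\beta/2}_\kappa$, uniformly in $(t,\omega)$. The solutions converge by Theorem \ref{ThB}, and the norm is lower semicontinuous.

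(i) We first record a Duhamel formula. Fix $j\geq1$ and $t_1\in\mathcal T_j$. For $m\geq1$ and $0\leq l\leq m$, put $\tau_l:=t_1+2l\varrho^2/m$ and $h_l:=\int_{\tau_{l-1}}^{\tau_l}f\dif t$ if $l\geq1$. Then a.s., uniformly on $[t_1,t_1+2\varrho^2]$ in a weighted supremum norm,
\begin{align}\label{Duh}
u(t)=\lim_{m\to\infty}u_m(t),\qquad u_m(t):=\bS(t,t_1)u(t_1)+\sum_{l\geq1:\,\tau_l\leq t}\bS(t,\tau_l)h_l.
\end{align}
To see this, let $\mathbf F(t):=\int_{t_1}^tf$ and $\mathbf F_m(t):=\sum_{l\geq1:\,\tau_l\leq t}h_l$. Then $u-\mathbf F$ solves \eqref{eq1} with the free terms $(\sL+Bz\cdot\nabla)\mathbf F$ and $\sM\mathbf F$. The same holds for $u_m-\mathbf F_m$ with $\mathbf F_m$ in place of $\mathbf F$. The difference $\mathbf F-\mathbf F_m$ is $O(1/m)$ in every $\bC^M_\kappa$. So \eqref{Duh} follows from Theorem \ref{ThB} and the Borel--Cantelli lemma.

(ii) We prove a local estimate. Let $\kappa\geq0$, and suppose in this step that $u$ has bounded paths in $\bC^{s,\lambda}_\kappa$. We claim that
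\begin{align}\label{local}
\sup_j\bw_j\sup_{t\leq T}[u(t)]_j\leq\cK_0\Big(\cD_T+\sup_{t\leq T}|u(t)|_{s-\eta;\kappa}\Big),
\end{align}
where $\cK_0=\cO(1)$ does not depend on the data. The case $j=0$ is trivial.

For $j\geq1$ choose a set $\mathcal Z_j$ of at most $C2^{Mj}$ points in a fixed ball, with the following property: for all $t\leq T$ and $|z|\leq1$, some $z_0\in\mathcal Z_j$ satisfies $|D_\varrho^{-1}(z-z_t)|\leq1$. Given $(t,z)$, choose such a $z_0$. Choose $t_1=0$ if $t\leq2\varrho^2$, and otherwise $t_1\in\mathcal T_j$ with $\varrho^2\leq t-t_1\leq2\varrho^2$.

For $t'\in[t_1,t]$ and an $\sF_{t'}$-measurable $h$, write
$$
\bS h=\bS^0h+(\bS-\bS^0)\pi+(\bS-\bS^0)(h-\pi).
$$
Since $\cR_j\bS^0\pi=0$ and $j\geq i$, Lemma \ref{approx} gives
\begin{align}\label{step}
\bw_j|\cR_j\bS(t,t')h(z)|\lesssim\bw_j[\bS^0(t,t')h]_j+\big(\cP(j,t')+\bw_j\varrho^{\gamma+3\eta}\cA(i,t',z_0)\big)|h|_{\gamma;\kappa}.
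\end{align}
We insert this in \eqref{Duh}, with $\gamma=s-\eta$ for $u(t_1)$ and $\gamma=\beta-\eta$ for $h_l$.

Let $\zeta^*$ be the supremum of $|\zeta_{t',t''}|$ over $t_1\leq t'\leq t''\leq t_1+2\varrho^2$. Then $\zeta^*=\cO(\varrho)$. We bound the terms with $\bS^0$ by \eqref{S0} and Lemma \ref{heat}. The term with $u(t_1)$ is at most $C\<\zeta^*\>^\kappa\cD_T$ if $t_1=0$. If $t_1>0$, it is at most $C\<\zeta^*\>^\kappa|u(t_1)|_{s-\eta;\kappa}$, by \eqref{scales}. As $m\to\infty$, the terms with $h_l$ add up to at most
$$
C\<\zeta^*\>^\kappa\cD_T\int_{t_1}^t4^j\e^{-c_*4^j(t-t')}\dif t'\lesssim\<\zeta^*\>^\kappa\cD_T.
$$

By \eqref{scales}, the other terms of \eqref{step} contribute at most a constant times
$$
\big(\cP(j,t_1)+2^{-j\eta/2}\cA(i,t_1,z_0)\big)|u(t_1)|_{s-\eta;\kappa}+\cA'\cD_T,
$$
where
$$
\cA':=\liminf_{m\to\infty}\frac1m\sum_{l=1}^m\big(\varrho^2\cP(j,\tau_l)+2^{-j\eta/2}\cA(i,\tau_l,z_0)\big).
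$$
By Fatou's lemma, $\cA'=\cO(2^{-j\eta/2})$. Thus \eqref{local} holds with
$$
\cK_0:=C\sup_{j\geq1}\ \max_{t_1\in\mathcal T_j,\,z_0\in\mathcal Z_j}\big(\<\zeta^*\>^\kappa+\cP(j,t_1)+2^{-j\eta/2}\cA(i,t_1,z_0)+\cA'\big).
$$
This is $\cO(1)$ by Lemma \ref{poly} and \eqref{U}.

(iii) We return to arbitrary $\kappa<\kappa'$. Put
$$
\vartheta:=1-\frac\eta{2s},\qquad\kappa_0:=\frac{\kappa+\kappa'}2,\qquad\kappa_*:=\vartheta\kappa'+(1-\vartheta)\kappa_0\in(\kappa,\kappa'),
$$
where $\eta$ is taken from Lemma \ref{approx} for the weight $|\kappa|+|\kappa'|$. Apply \eqref{local} with this weight to each $u^{z_0}$, $z_0\in\mathcal Z$. By \eqref{glob} and \eqref{U},
$$
X\leq\cK_1\Big(1+\sup_{t\leq T}|u(t)|_{s-\eta;\kappa_*}\Big),\qquad\cK_1=\cO(1).
$$
Let $\bar u$ be the solution with $u_0=f=(1+|z|^2)^{\kappa/2}$ and $g=0$. Lemma \ref{comp} gives $|u|\leq C\bar u$. By Theorem \ref{ThB}, $\cK_2:=\sup_t|\bar u(t)|_{\kappa_0}=\cO(1)$. By interpolation,
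$$
X\leq\cK_1\big(1+CX^\vartheta\cK_2^{1-\vartheta}\big).
$$
Since $X<\infty$ by Theorem \ref{ThB}, Young's inequality gives $X\leq\cK:=C(\cK_1+\cK_1^{1/(1-\vartheta)}\cK_2)$. Neither $\cK_1$ nor $\cK_2$ depends on the data.
\end{proof}

\begin{remark}
No estimate of this kind can include $g$. For $(\sL,\sM)=(\Delta_v,0)$ and $g$ independent of $z$, the solution with $u_0=f=0$ is $\int_0^tg^k\dif W^k$. Its supremum over countably many nonrandom step functions with $|g|\leq1$ is infinite, because Brownian paths have infinite variation. For general data one splits $u$ by linearity and applies Theorem \ref{ThB} to the part generated by $g$.
\end{remark}

\section{Sharpness of the assumptions}

In this section the transport is kinetic or $B=0$. We consider \eqref{eq1} with $a=\mI$ and $b=c=\nu=0$. All functions depend only on the first velocity coordinate, which we denote by $v$. Unless stated otherwise, $u_0=f=\sigma=0$ and there is one Brownian motion $W$.

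\begin{proposition}
\begin{enumerate}[(i)]
\item Let $r,p\in[1,\infty]$, $E=\widetilde L^r$ and $\lambda=0$. Estimate \eqref{estA} fails if $r<2$, if $p<2$, or if $p=\infty$.
\item Let $\kappa=0$ and $\mu<\lambda+\frac12$. Estimate \eqref{estB} with $p=1$ fails if $\lambda+\frac12$ is replaced by $\mu$, either in the norm of $g$ or in the assumption on $\sigma$. The second failure occurs with $g=0$ and $u_0=f=\sin v$, so it applies to Theorem \ref{ThC} as well.
\item Theorem \ref{ThB} fails for $\kappa'=\kappa=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $g=\cos v$ the solution is Gaussian and nonzero, which excludes $p=\infty$.

Let $p<2$. Split $(T/2,T]$ into equal intervals $I_1,\dots,I_m$. Let $\xi$ be $\sF_{T/2}$-measurable and uniform on $\{1,\dots,m\}$. For $g(t):=m^{1/p}\1_{I_\xi}(t)\cos v$ we have $\|g(t)\|_{s-1}\lesssim1$. But $u(T)=m^{1/p}\cos v\int_{I_\xi}\e^{t-T}\dif W_t$ has norm of order $m^{1/p-1/2}$, which is unbounded.

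Let $r<2$. Take a nonzero Schwartz function $\psi$ on $\mR$ whose Fourier transform is even, nonnegative and supported in $\{1\leq|\xi|\leq2\}$. Split $(T-4^{-j},T]$ into equal intervals $I_1,\dots,I_{2^j}$, and put $g(t):=\psi(2^jv-l)$ on $I_l$. Then $\|g(t)\|_{s-1}\lesssim2^{j(s-1-1/r)}$. The function $\e^{\tau\Delta}\psi$ is bounded below near the origin, uniformly in $\tau\in[0,1]$. So the Gaussian variable $u(T,v)$ has variance $\gtrsim8^{-j}$ on a fixed proportion of $[0,1]$. Its spectrum lies at frequencies of order $2^j$. Hence $\|u(T)\|_s\gtrsim2^{j(s-3/2)}$, and the ratio $2^{j(1/r-1/2)}$ is unbounded.

(ii) Put $\mathsf c_j:=2^{-j(1+\beta)}(1+j)^{-\mu}$ and $\sigma_j:=\mathsf c_j\cos(2^jv)$. Then $|\sigma_j|_{1+\beta,\mu;0}\lesssim1$. Let
$$
O_j(t):=\int_0^t\e^{-4^j(t-t')}\dif W_{t'},\qquad O_j^*:=\sup_{t\leq T}|O_j(t)|,\qquad w_j:=\sigma_jO_j.
$$
The variables $O_j((l+1)4^{-j})-\e^{-1}O_j(l4^{-j})$ are independent Gaussians with variance of order $4^{-j}$. So for large $j$ we have $\mE O_j^*\gtrsim2^{-j}\sqrt j$, and
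\begin{align}\label{blow}
\bw_j\mathsf c_j\,\mE O_j^*\gtrsim j^{\lambda+1/2-\mu}\to\infty.
\end{align}
Since $w_j$ is the solution for $g=\sigma_j$, this proves the claim about $g$. For $\lambda=\mu=0$, this obstruction is also noted in \cite[Remark 2.1]{TY}.

Now let $u$ solve $\dif u=(\p_v^2u+\sin v)\dif t+\sigma_j\p_vu\,\dif W$ with $u_0=\sin v$. The remainder $u':=u-\sin v-w_j\cos v$ solves \eqref{eq1} with the same coefficients, zero initial value and the free terms
$$
f'=-2\sin v\,\p_vw_j-w_j\cos v,\qquad g'=\sigma_j\p_v(w_j\cos v).
$$
These are trigonometric polynomials of degree at most $2^{j+2}$, and
$$
|f'|_{\beta/2;0}+|g'|_{1+\beta/2,1/2;0}\lesssim2^{j(1+\beta/2)}\mathsf c_jO_j^*.
$$
Theorem \ref{ThB} applies with $(\beta/2,0)$ in place of $(\beta,\lambda)$, uniformly in large $j$. With $\tilde\cR_j:=\cR_{j-1}+\cR_j+\cR_{j+1}$, it gives $\mE\sup_t|\tilde\cR_ju'(t,0)|\lesssim2^{-j}\mathsf c_j\mE O_j^*$. On the other hand, $\tilde\cR_j(u-u')(t,0)=\mathsf c_jO_j(t)$. By \eqref{blow}, $\mE\sup_t|u(t)|_{s,\lambda;\kappa'}\to\infty$, although the data and the bound on $\sigma_j$ are fixed.

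(iii) Use infinitely many Brownian motions and $g^k:=\chi(v-4^k)$, where $0\leq\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. As an $\ell^2$-valued function, $g$ is bounded together with all its derivatives. Write $u(T,4^k)=\xi_k+\xi_k'$, where $\xi_k$ is the contribution of $W^k$. The $\xi_k$ are independent and identically distributed nondegenerate Gaussians. The decay of the heat kernel gives $\sum_k\mE|\xi'_k|^2<\infty$. So $u(T)$ is almost surely unbounded.
\end{proof}

\end{document}
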